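# Local Confluence Suffices in the Calculus of Algebraic Constructions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Which rewrite rules can be entrusted to a proof checker? The checker compares types by computing them, so every computation must stop and its result must be unique. For an ordinary rewrite system, one proves termination and then gets uniqueness from the critical pairs. For rules that rewrite types in a polymorphic calculus, the known theorems go the other way: they need confluence in order to prove termination. We show that the ordinary order can be restored.

### 1.1 Motivations

Hsiang's rules [16] decide classical propositional logic. The symbols $\oplus$ and $\wedge$ are associative and commutative (AC).

$$\begin{array}{lll}P\oplus\bot\to P & P\wedge\top\to P & P\wedge P\to P\\ P\oplus P\to\bot & P\wedge\bot\to\bot & P\wedge(Q\oplus R)\to(P\wedge Q)\oplus(P\wedge R)\end{array}$$

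If these rules are part of type conversion, a proof of $\top$ proves every tautology. But their union with $\beta$ is not confluent on untyped terms, for a reason found by Klop [18]. Let $d=[x:\star](xx\oplus\top)$ and $Y=dd$. Then $Y\to Y\oplus\top$, so $Y\oplus Y$ reduces to both $\bot$ and $\top$. To show that such terms are harmless, one would like to use typing. However, the usual proof that reduction preserves typing relies on confluence.

### 1.2 Previous works

First-order rules can be added to typed $\lambda$-calculi without losing strong normalization [7, 9]. Jouannaud and Okada [17] treated higher-order rules with the General Schema. Barbanera, Fernández and Geuvers [1] and Walukiewicz-Chrząszcz [21] obtained results of this kind for the Calculus of Constructions. In these works only objects are rewritten. Dowek and Werner [10] studied rules on propositions in first-order logic.

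Blanqui's thesis [2] and its journal version [5] add rules on types to the Calculus of Constructions. The result is a Calculus of Algebraic Constructions (CAC). The main theorem of [2] assumes, among other things, that:

- reduction is confluent on all terms;
- rules on predicates have no critical pair, except in "primitive" systems, which exclude $P\oplus\bot\to P$;
- first-order rules are non-duplicating if there is any higher-order rule.

The thesis names confluence, critical pairs and AC as its three main open problems, with Hsiang's system as the test case. It also suggests that local confluence might be enough. Later extensions keep the confluence hypothesis: [4] admits more recursors, and [3] admits equations, but neither equations nor critical pairs on predicate symbols.

The closest work is that of Blanqui, Genestier and Hermant [6]. They need only local confluence and allow overlapping rules on types. But their calculus has no polymorphism, and they assume that reduction preserves typing. Carneiro et al. [8] prove the injectivity of products without confluence or normalization, for fixed type theories rather than user-defined rules.

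### 1.3 Contributions

We prove strong normalization for CACs under conditions that address the three problems together.

- Confluence is replaced by local confluence. Confluence on typable terms and subject reduction for $\beta$ become conclusions.
- Rules on predicates may overlap, be non-linear and work modulo AC, under a restriction on their predicate variables. A counterexample shows that the restriction cannot simply be removed.
- First-order rules may duplicate variables in the presence of higher-order rules.

In particular, Hsiang's system is covered. A few side conditions are stricter than in [2]; Remark 9 lists them.

The proof uses reducibility candidates [12]. The General Schema and the treatment of inductive types follow [2, 19, 22], and the use of a partial interpretation defined as a least fixpoint follows [6]. We add three ingredients:

- a congruence that uses only the reductions of terminating terms;
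- an invariant on types that replaces subject reduction;
- an interpretation of connectives in which candidates encode normal forms.

### 1.4 Outline

Section 2 fixes the calculus. Section 3 states the conditions and the theorem. Section 4 gives an example and two counterexamples. Section 5 proves the theorem, and Section 6 lists what remains open.

## 2 Preliminaries

**Terms.** Terms are given by

$$t::=\star\mid\Box\mid x\mid f(\vec t)\mid(x:t)t\mid[x:t]t\mid t\,t.$$

We write $A\Rightarrow B$ for a non-dependent product. There are countably many symbols. Each symbol $f$ has a closed type $\tau_f=(\vec x:\vec T)U$, with one $x_i$ per argument, and $U$ is its *output type*. By default, $\vec x$, $\vec T$ and $U$ refer to the symbol under discussion.

**Rules.** A rule $l\to r$ has a left-hand side $l=f(\vec l)$ built from symbols and variables, and $\mathrm{FV}(r)\subseteq\mathrm{FV}(l)$. It is a rule *of* $f$, and each symbol has finitely many. A binary symbol may also have equations, which make it commutative or AC. They generate a congruence $\sim$.

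Symbols are divided into *constants*, which have no rule or equation, *first-order* symbols $\mathcal F_1$, and *higher-order* symbols $\mathcal F_\omega$. The rules of the last two sets are $\mathcal R_1$ and $\mathcal R_\omega$. A *first-order term* is built from variables, constants and $\mathcal F_1$.

**Reduction.** We write $t\to u$ if $t$ rewrites to $u$ modulo $\sim$, in one step, by $\beta$ or by a rule. The relation $\to^*$ includes $\sim$, and $t\downarrow u$ means that $t$ and $u$ have a common reduct. Normal forms are taken up to $\sim$. Every term has finitely many one-step reducts.

We write $t\succ u$ if $u$ is reached from $t$, modulo $\sim$, by a non-empty sequence of reductions and passages to strict subterms. This relation is well founded on strongly normalizable terms.

**Typing.** In the following rules, $s,s'\in\{\star,\Box\}$, declared variables are fresh, and $\gamma=\{\vec x\mapsto\vec t\}$. An environment is *valid* if some term is typable in it. We write $x\Gamma$ for the type of $x$ in $\Gamma$.

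$$\text{(ax)}\ \frac{}{\vdash\star:\Box}\qquad\text{(var)}\ \frac{\Gamma\vdash A:s}{\Gamma,x:A\vdash x:A}\qquad\text{(weak)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash A:s}{\Gamma,x:A\vdash t:T}$$

$$\text{(prod)}\ \frac{\Gamma\vdash A:s\quad\Gamma,x:A\vdash B:s'}{\Gamma\vdash(x:A)B:s'}\qquad\text{(abs)}\ \frac{\Gamma,x:A\vdash b:B\quad\Gamma\vdash(x:A)B:s}{\Gamma\vdash[x:A]b:(x:A)B}$$

$$\text{(app)}\ \frac{\Gamma\vdash t:(x:A)B\quad\Gamma\vdash u:A}{\Gamma\vdash tu:B\{x\mapsto u\}}\qquad\text{(conv)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash T':s\quad T\downarrow T'}{\Gamma\vdash t:T'}$$

$$\text{(symb)}\ \frac{\vdash\tau_f:s\quad\Gamma\text{ valid}\quad\Gamma\vdash t_i:T_i\gamma\ \text{ for all }i}{\Gamma\vdash f(\vec t):U\gamma}$$

As in [2], a rule $f(\vec l)\to r$ is *well typed* if there are $\Gamma_0$ and $\rho$ with the following two properties, where $\gamma=\{\vec x\mapsto\vec l\}$.

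- $\Gamma_0\vdash r:U\gamma\rho$.
- Whenever $f(\vec l)\sigma$ is typable in $\Gamma$, we have $\Gamma\vdash x\sigma:(x\Gamma_0)\sigma$ for all $x$ in $\Gamma_0$, and $x\sigma\downarrow x\rho\sigma$ for all $x$.

An equation is well typed if both its orientations are.

**Definition 1 (Good terms).** A term is *good* if it is strongly normalizable and neither it nor any of its reducts has a subterm $f(\vec t)\,u$ with $f\in\mathcal F_1$. The set of good terms is $\mathcal N$. We write $\equiv$ for the smallest congruence containing $\sim$ and all steps $t\to t'$ with $t$ good.

Subterms and reducts of good terms are good. The relation $\equiv$ is closed under contexts, but need not be closed under substitution.

## 3 Conditions of strong normalization

### 3.1 Term classes

Since subject reduction is not available, we classify terms by a simple system of shapes:

$$\delta::=o\mid\kappa,\qquad\kappa::=\star\mid\delta\Rightarrow\kappa.$$

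Put $|\star|=\star$, put $|(x:A)B|=|A|\Rightarrow|B|$ when $|B|\ne o$, and put $|T|=o$ in all other cases. A symbol $F$ is a *predicate symbol* if $|U|\neq o$. It comes with a chosen set $\mathrm{Par}(F)\subseteq\{i:|T_i|\ne o\}$ of *parameters*.

**Definition 2 (Shapes).** Suppose that shapes are assigned to free variables, and give the shape $|A|$ to a variable bound by $x:A$. We define $t::\delta$, *kinds* and *domains* simultaneously.

- Every term has shape $o$, and a variable also has its assigned shape.
- $F(\vec t)::|U|$ if $F$ is a predicate symbol and $t_i::|T_i|$ for all $i\in\mathrm{Par}(F)$.
- $Vt::\kappa$ if $V::\delta\Rightarrow\kappa$ and $t::\delta$.
- $[x:A]V::|A|\Rightarrow\kappa$ if $A$ is a domain and $V::\kappa$.
- $(x:A)B::\star$ if $A$ is a domain and $B::\star$.
- The kinds are $\star$ and the terms $(x:A)K$ with $A$ a domain and $K$ a kind.
- A domain is a kind or a term of shape $\star$.

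A *predicate* is a term with a shape $\kappa$. That shape and its derivation are unique, and $|V|=o$ for every predicate $V$. An occurrence in a predicate or kind is *relevant* if the derivation treats it as a predicate or kind. A variable is relevant if it has a relevant free occurrence. Nothing inside an object argument or a non-parameter argument is relevant.

We assume that every $\tau_f$ is a domain. By Lemma 12, this is so when $\tau_f$ is typable.

### 3.2 Inductive types and constructors

Each constant predicate symbol $C$ is declared *primitive* or *inductive*. A primitive symbol has no parameters. An inductive symbol has output type $\star$, and every $i$ with $|T_i|\ne o$ is a parameter. A *constructor* of $C$ is any symbol $c$, constant or not, of type $(\vec y:\vec U)C(\vec v)$ with output type $C(\vec v)$.

An *inductive structure* consists of:

- a quasi-ordering $\ge_{\mathcal C}$ on inductive symbols whose strict part is well founded;
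- a set $\mathrm{Ind}(C)\subseteq\mathrm{Par}(C)$ for each inductive $C$;
- a set $\mathrm{Acc}(c)$ of argument positions for each constructor $c$.

Some relevant positions have a sign. The root is positive. In $(x:A)B$, the sign is reversed for $A$ and kept for $B$. It is kept for $A$ and $V$ in $[x:A]V$, for $V$ in $Vt$, and for $t_i$ in $D(\vec t)$ when $i\in\mathrm{Ind}(D)$. Other positions, and everything below them, have no sign.

**Definition 3 (Admissible inductive structure).** The structure is *admissible* if the following hold for each constructor $c:(\vec y:\vec U)C(\vec v)$ and each $j\in\mathrm{Acc}(c)$.

- If $C$ is primitive, $U_j$ is of the form $D(\vec w)$ with $D$ primitive.
- If $C$ is inductive, every relevant occurrence of a symbol $D$ in $U_j$ is primitive, or has $D<_{\mathcal C}C$, or is positive with $D=_{\mathcal C}C$.
- Each relevant variable $Y$ of $U_j$ equals $v_{\iota_Y}$ for a chosen $\iota_Y\in\mathrm{Par}(C)$. If $\iota_Y\in\mathrm{Ind}(C)$, all its relevant occurrences are positive.

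### 3.3 Rules on predicates

The non-constant predicate symbols are divided into *connectives* and *small symbols*. A connective belongs to $\mathcal F_1$, has output type $\star$, and has $T_i=\star$ for each parameter $i$. The *spine* of a term is the set of positions reached from the root by passing only through parameters of connectives.

**Definition 4 (Separated rule).** A rule or equation of a connective is *separated* if:

- the spines of its two sides carry only variables, connectives and primitive symbols with output type $\star$;
- no variable occurs both on one of these spines and off them.

**Definition 5 (Small rules).** A rule $G(\vec l)\to r$ is *small* if one can choose some variables $X$, each with a position $k_X\in\mathrm{Par}(G)$ where $l_{k_X}=X$, so that $r::|U|$ when each chosen $X$ has shape $|T_{k_X}|$ and all other variables have shape $o$. We choose only the relevant variables of $r$. The rules of $G$ are:

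- *simple* if their arguments $\vec l$ contain only constants and variables, and no term is an instance of two left-hand sides modulo $\sim$;
- *parametric* if, in each of them and for each $i\in\mathrm{Par}(G)$, the term $l_i$ is a variable that occurs once in $\vec l$.

Separated and parametric rules may have any critical pairs.

### 3.4 General Schema

Each rule $f(\vec l)\to r$ of $\mathcal R_\omega$ comes with a valid environment $\Gamma_0$ and a substitution $\rho$ that fixes the variables of $\Gamma_0$. The purpose of $\rho$ is to allow non-linearities that are forced by typing to be omitted. Let $\gamma=\{\vec x\mapsto\vec l\}$.

The *accessible pairs* of the rule are generated as follows.

- Each $(l_i:T_i\gamma)$ is accessible.
- Suppose that $(c(\vec u):C(\vec w))$ is accessible, where $c:(\vec y:\vec U)C(\vec v)$ is a constructor of $C$, and let $j\in\mathrm{Acc}(c)$. Then $(u_j:U_j\eta)$ is accessible. Here $\eta$ maps each relevant variable $Y$ of $U_j$ to $w_{\iota_Y}$, and every other $y_k$ to $u_k$.

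Such a step is *recursive* if $C$ is inductive and $U_j=(\vec z:\vec V)D(\vec w')$ with $D=_{\mathcal C}C$. Each accessible pair $(c(\vec u):C(\vec w))$, with $c$ a constructor of an inductive $C$, contributes the *constraints* $w_i=v_i\{\vec y\mapsto\vec u\}$.

**Definition 6 (Well-formed rule).** Let $N$ be the set of $i$ such that $x_i$ is relevant in $U$ or in some $T_k$. If $f$ is small, add the positions $k_X$ to $N$. The rule is *well formed* if:

- **(W1)** each $x$ in $\Gamma_0$ has an accessible pair $(x:T)$ with $T\rho=x\Gamma_0$;
- **(W2)** if $\sigma$ satisfies all constraints modulo $\equiv$, then $x\sigma\equiv x\rho\sigma$ for all $x$;
- **(W3)** the terms $l_i\rho$, for $i\in N$, are distinct variables of $\Gamma_0$, declared with the types $T_i\gamma\rho$.

For instance, $app(A,cons(A',x,\ell),\ell')$ has the constraint $A=A'$, which gives (W2) for $\rho=\{A'\mapsto A\}$. Condition (W3) is our form of the safeness condition of [2].

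Fix a *precedence* on $\mathcal F_\omega$, that is, a quasi-ordering whose strict part is well founded. Give each $f\in\mathcal F_\omega$ a *status*: a list of disjoint sets of argument positions, each set being declared *structural* or *ordinal*. At an ordinal position, $T_i$ must be headed by an inductive symbol. Equivalent symbols have the same status.

**Definition 7 (General Schema).** The *computable closure* $\vdash_c$ of a rule of $f$ is defined by the typing rules, on environments that extend $\Gamma_0$ with fresh variables, with three changes.

- (ax) concludes $\Gamma_0\vdash_c\star:\Box$.
- A rule (acc) infers $\Gamma_0\vdash_c x:x\Gamma_0$ from $\Gamma_0\vdash_c x\Gamma_0:s$.
- In (symb), for a term $g(\vec u)$, the first premise is $\Gamma_0\vdash_c\tau_g:s$. If $g\in\mathcal F_\omega$, then either $g$ is strictly below $f$, or $g$ is equivalent to $f$ and its arguments are smaller.

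To define "smaller", let $\Gamma\vdash_c u_k:A_k$ be the premises for the arguments. Compare the pairs $(l_i:T_i\gamma\rho)$ with the pairs $(u_k:A_k)$ by multiset extension within each set of the status, and lexicographically along the list. In a structural set, only the terms are compared, by the strict subterm relation. In an ordinal set, $(l_i:T_i\gamma\rho)>(x\,\vec v:A)$ if:

- a pair $(x:T)$ is reached from $(l_i:T_i\gamma)$ by one or more recursive steps, and $T\rho=x\Gamma_0=(\vec z:\vec V)D(\vec w)$;
- $\Gamma\vdash_c x:x\Gamma_0$ and $\Gamma\vdash_c v_m:V_m\{\vec z\mapsto\vec v\}$ for all $m$, these judgments being added to the premises;
- $D(\vec w)\{\vec z\mapsto\vec v\}\downarrow A$.

The rule satisfies the *General Schema* if it is well formed and $\Gamma_0\vdash_c r:U\gamma\rho$.

Ordinal positions serve for rules such as $G(lim(f))\to(n:nat)\,G(fn)$ on Brouwer ordinals.

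### 3.5 Strong normalization conditions

**Definition 8 (Strong normalization conditions).**

- **(B1)** The relation $\to$ is locally confluent.
- **(B2)** The inductive structure is admissible.
- **(B3)** The rules and equations of connectives are separated. Each small symbol has no equation, and its rules are small and either simple or parametric.
- **(B4)**
  - (a) The rules of $\mathcal R_\omega$ satisfy the General Schema.
  - (b) Symbols with equations belong to $\mathcal F_1$. The output type of a symbol of $\mathcal F_1$ is $\star$, or $C(\vec v)$ with $C$ primitive. Both sides of each rule of $\mathcal R_1$ are first-order terms.
  - (c) $\mathcal R_1$ terminates modulo $\sim$ on first-order terms. If $\mathcal R_\omega\ne\emptyset$, it still does after adding a new symbol $\pi$ with the rules $\pi(x,y)\to x$ and $\pi(x,y)\to y$.

> **THEOREM.** In a CAC satisfying (B1)–(B4), every typable term is strongly normalizable and has a unique normal form, and $\beta$-reduction preserves typing. If the rules and equations are also well typed, then $\to$ preserves typing.

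The first sentence does not assume that the rules are well typed, so it can be used to check that they are.

**Remark 9 (Comparison with [2]).** Condition (B1) weakens confluence. The positive and recursive predicate systems of [2] are small and simple. A primitive system with right-hand sides $g(\vec u)$ is small and parametric, with no parameters. We need no positivity or separate precedence for predicate rules. Without equations, a terminating non-duplicating system satisfies (B4c), by [20].

The following points are stricter than in [2], so our theorem does not formally contain every instance of that one.

- (W2) must follow from the constraints, whereas [2] asks for the analogous property on typable instances. The condition is void when $\rho$ is the identity. Only inductive types give constraints, and they cannot be output types of first-order symbols.
- The domain of an abstraction has a sign. In [2] it is neutral.
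- A primitive rule whose right-hand side is an abstraction or an application must satisfy (B3) like any other rule.
- (W3) and the ordinal comparison prescribe types that [2] determines only up to conversion.
- There are countably many symbols, each with finitely many rules, and (B4c) concerns all first-order terms, typable or not.

## 4 Examples of CACs

### 4.1 Propositional logic and overlapping definitions of types

Take Hsiang's rules, with $\top$ and $\bot$ primitive, and with $\oplus$ and $\wedge$ connectives having two parameters. Add a primitive type $nat$ with $0$, $s$ and the first-order rules $0+n\to n$ and $s(m)+n\to s(m+n)$. Add a higher-order symbol $Fun:\star\Rightarrow\star\Rightarrow nat\Rightarrow\star$ with the rules

$$\begin{aligned}Fun(A,B,0)&\to B\\ Fun(A,B,s(n))&\to A\Rightarrow Fun(A,B,n)\\ Fun(A,B,m+n)&\to Fun(A,Fun(A,B,n),m).\end{aligned}$$

For (B2), make the arguments of $s$ and $+$ accessible. For (B3), Hsiang's rules are separated, and those of $Fun$ are small and parametric with parameters $\{1,2\}$. For (B4a), take $\rho$ to be the identity and the third position to be structural.

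For (B4c), interpret terms in the integers $\ge2$. Interpret $P\oplus Q$ by $P+Q+1$, $P\wedge Q$ by $PQ$, $m+n$ by $2m+n$, and every other symbol by $2$ plus the sum of its arguments. This is strictly monotone and respects AC, and every rule, including those of $\pi$, decreases it.

For (B1), two steps that are disjoint, or of which one lies inside the instance of a variable of the other, are joined as usual. Overlaps between Boolean rules are joined by the confluence of Hsiang's system modulo AC [16], after the maximal non-Boolean subterms are replaced by variables. Two critical pairs remain. They come from $Fun(A,B,0+n)$ and $Fun(A,B,s(m)+n)$, and they join at $Fun(A,B,n)$ and $A\Rightarrow Fun(A,Fun(A,B,n),m)$.

All the rules and equations are well typed, by inversion. So this calculus is strongly normalizing and confluent on typable terms, and it has subject reduction. By Section 1.1, it is not confluent on all terms.

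### 4.2 Two conditions that cannot be removed

**Local confluence.** Let $A:\star$ be primitive, and let $F:\star$ have the rules $F\to A$ and $F\to A\Rightarrow A$. Then (B2)–(B4) hold. But $A$ and $A\Rightarrow A$ are convertible through $F$, so $([x:A]xx)([x:A]xx)$ is typable.

**The restriction on overlaps.** One might hope to assume local confluence and just delete the simplicity condition of [2]. The resulting statement is false. Take a primitive type $T$, a constructor $c:\star\Rightarrow T$ with no accessible argument, and

$$G:\star\Rightarrow\star\Rightarrow T\Rightarrow\star,\qquad cast:(P:T\Rightarrow\star)(z:T)(z':T)\,Pz\Rightarrow Pz',$$

$$G(X,Y,c(X))\to X,\qquad G(X,Y,c(Y))\to Y,\qquad cast(P,z,z,p)\to p.$$

These rules are well typed and satisfy the General Schema. The rules of $G$ are small. The only critical pair comes from $G(X,X,c(X))$ and is trivial. Thus everything holds except that the rules of $G$ are neither simple nor parametric. If $G$ is declared a connective, only separation fails.

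We can now reproduce Girard's $J$ operator, in the form given by Harper and Mitchell [15]. Let $V=(X:\star)X\Rightarrow X$, $d=[x:V]\,xVx$ and

$$e=[X:\star]\ cast\big([z:T]\,G(V\Rightarrow V,X\Rightarrow X,z),\ c(V\Rightarrow V),\ c(X\Rightarrow X),\ d\big).$$

The first rule of $G$ makes $d$ a legal last argument, and the second gives the body the type $X\Rightarrow X$. So $e:V$, and $eVe\to^+de\to eVe$.

## 5 Correctness of the conditions

We assume (B1)–(B4) throughout.

### 5.1 Good terms and shapes

The next proof uses the projection argument of Gramlich [13], applied to higher-order systems in [11], and the $\beta$-normalization argument of Dougherty [9].

**Lemma 10 (First-order contexts).** If $f$ is a constant or belongs to $\mathcal F_1$, and $\vec t$ are good, then $f(\vec t)$ is good.

**Proof.** The *aliens* of a term are its maximal subterms not headed by a constant or a first-order symbol. Consider the terms whose aliens are good. A step from such a term is either a step in an alien or an $\mathcal R_1$-step above the aliens. By (B4b), this set of terms is closed under reduction. Every application lies inside an alien, so only termination has to be proved.

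Suppose that $\mathcal R_\omega\neq\emptyset$. Let $\varphi$ commute with constants and first-order symbols. For an alien $a$, put $\varphi(a)=\pi(\varphi(a_1),\pi(\varphi(a_2),\dots z))$. Here $z$ is a fixed variable and the $a_i$ list the one-step reducts of $a$ modulo $\sim$, in an order fixed once and for all. This is well defined by induction on $\succ$, and it respects $\sim$. Each step $t\to t'$ gives a non-empty reduction from $\varphi(t)$ to $\varphi(t')$ by $\mathcal R_1$ and the rules of $\pi$. We conclude by (B4c).

Suppose that $\mathcal R_\omega=\emptyset$, and write $t^\beta$ for the $\beta$-normal form. We claim that if $u$ is good and $u\to_{\mathcal R_1}u'$, then $u^\beta\to^*_{\mathcal R_1}u'^\beta$. We use induction on $u$ with respect to $\to$. If $u$ is $\beta$-normal, so is $u'$, because the contracted redex is not in function position. Otherwise let $u\to_\beta u_1$. No left-hand side overlaps a $\beta$-redex, so there are $u_2,u_3$ with $u_1\to_\beta^*u_2\to^*_{\mathcal R_1}u_3$ and $u'\to^*_\beta u_3$. The induction hypothesis applies to each step from $u_2$ to $u_3$, which proves the claim.

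Now let $\varphi(t)$ be $t^\beta$ with its aliens replaced by $z$. A step above the aliens of $t$ gives an $\mathcal R_1$-step on $\varphi(t)$. A step in an alien gives zero or more such steps, by the claim, and decreases the multiset of aliens for $\succ$. We conclude by (B4c). ∎

**Lemma 11 (The congruence $\equiv$).** Each term $t$ has a representative $\mathrm{nf}(t)\equiv t$ such that $t\equiv u$ iff $\mathrm{nf}(t)\sim\mathrm{nf}(u)$. If $t$ is good, $\mathrm{nf}(t)$ is its unique normal form. If $C$ is a constant, $C(\vec t)\equiv C(\vec u)$ implies $\vec t\equiv\vec u$.

**Proof.** Write $t\rightsquigarrow t'$ if, modulo $\sim$, $t'$ is obtained by reducing a good subterm of $t$ by one step. Together with $\sim$, this relation generates $\equiv$.

Flatten nested occurrences of each AC symbol into one node. By Lemma 10, the good arguments of such a node together form a good term; count them as one subterm. With this convention, call the maximal good subterms *blocks*. Every $\rightsquigarrow$-step takes place in a block. It does not increase the number of nodes that are not good. If it leaves that number unchanged, it replaces one block by a reduct. So $\rightsquigarrow$ terminates.

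Steps in distinct blocks commute. Two steps in the same block are joined by (B1), through good terms, and hence by $\rightsquigarrow$. By Newman's lemma, $t$ has a unique $\rightsquigarrow$-normal form $\mathrm{nf}(t)$. Finally, $\rightsquigarrow$ and $\to$ coincide on good terms, and no step takes place at the root of $C(\vec t)$. ∎

**Lemma 12 (Classification).**

- (a) Reduction, and substitutions that respect the shapes of relevant variables, preserve the shape of a predicate. They map a domain $A$ to a domain $A'$ with $|A'|=|A|$.
- (b) Let $\Gamma\vdash t:T$ or $\Gamma\vdash_c t:T$, and give each $x$ the shape $|x\Gamma|$. Then the types in $\Gamma$ are domains. Either $T=\Box$ and $t$ is a kind, or $T$ is a domain and $t::|T|$.

**Proof.** (a) Use induction on the shape derivation, first for substitution. A root $\beta$-step is then an instance of substitution. For a root step by a small rule, $X\sigma=l_{k_X}\sigma$ has shape $|T_{k_X}|$, so $r\sigma$ has the right shape. For a separated rule or equation, the instances of the spine variables have shape $\star$, and hence so does the other side.

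(b) Use induction on the derivation, with (a) for (app) and (symb). In (conv), $T'$ is a domain, so the common reduct is one too. Hence $T\neq\Box$, and $|T|=|T'|$ by (a). ∎

### 5.2 Reducibility candidates and interpretation schema

**Definition 13 (Candidates and values).** A term is *neutral* if it is not an abstraction, is not headed by a first-order symbol or by a constructor of an inductive symbol, and has no subterm $f(\vec t)\,u$ with $f\in\mathcal F_1$. A *candidate* is a set $R\subseteq\mathcal N$ that is closed under $\to^*$ and contains every neutral term whose one-step reducts are all in $R$.

The sets $D_\delta$ of *values* are as follows.

- $D_o=\{\bullet\}$, and $D_\star$ is the set of candidates.
- $D_{\delta\Rightarrow\kappa}$ is the set of pairs $(\Delta,h)$. Here $\Delta\subseteq\mathcal N\times D_\delta$ is closed under $\to^*$ in its first component. The function $h$ maps any term $u$ and any $S\in D_\delta$ to an element of $D_\kappa$, and depends on $u$ only modulo $\equiv$.

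The set $\Delta$ records the arguments on which a predicate may legitimately be used. Values are preordered by inclusion on $D_\star$ and pointwise on $h$.

The greatest candidate is $\mathbf 1=\mathcal N$. The least candidate $\mathbf 0$ consists of the good terms that are neutral and have only neutral reducts; it contains the variables. At shape $\delta\Rightarrow\kappa$, let $\mathbf 1=(\mathcal N\times D_\delta,\text{constant }\mathbf 1)$ and $\mathbf 0=(\emptyset,\text{constant }\mathbf 0)$. At shape $o$, let $\mathbf 1=\bullet$.

Since reduction is finitely branching, the union of a non-empty chain of candidates is a candidate. There are infinitely many candidates, because $\{t\in\mathcal N:\mathrm{nf}(t)\not\sim v\}$ is one for each good normal abstraction $v$.

A *valuation* $\omega=(\theta,\xi)$ consists of a substitution and, for each variable $x$ of shape $\delta$, a value $\xi(x)\in D_\delta$. We write $\omega[x\mapsto(u,S)]$ for its update. An *interpretation* of a predicate symbol $F$ is a function $I_F(\vec t,\vec S)\in D_{|U|}$, with one value $S_i$ for each parameter, that depends on $\vec t$ only modulo $\equiv$.

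**Definition 14 (Interpretation schema).** Suppose that the relevant symbols have interpretations. We define $[\![T]\!]_\omega$ for predicates and kinds, and $\mathcal V(A)_\omega$ and $\mathcal E(A)_\omega=[\![A]\!]_\omega\times\mathcal V(A)_\omega$ for domains. A term used at shape $o$ has the value $\bullet$.

- $[\![\star]\!]=\mathcal N$, $\ [\![x]\!]=\xi(x)$, and $[\![F(\vec t)]\!]=I_F(\vec t\theta,[\![\vec t]\!])$.
- $[\![(x:A)B]\!]$ is the set of good $t$ such that $tu\in[\![B]\!]_{\omega[x\mapsto(u,S)]}$ for all $(u,S)\in\mathcal E(A)$.
- $[\![[x:A]V]\!]=(\mathcal E(A),h)$. Here $h(u,S)=[\![V]\!]_{\omega[x\mapsto(u,S)]}$ if $(u',S)\in\mathcal E(A)$ for some $u'\equiv u$, and $h(u,S)=\mathbf 0$ otherwise.
- $[\![Vt]\!]=h(t\theta,[\![t]\!])$, where $[\![V]\!]=(\Delta,h)$.
- $\mathcal V(A)=\{\bullet\}$ if $A::\star$, and $\mathcal V(\star)=D_\star$.
- For a kind, $\mathcal V((x:A)K)$ is the set of values $(\Delta,h)$ such that $\mathcal E(A)\subseteq\Delta$ and $h(a)\in\mathcal V(K)_{\omega[x\mapsto a]}$ for all $a\in\mathcal E(A)$.

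For a substitution $\gamma$ that respects shapes, $\gamma\omega$ denotes the valuation $(\gamma\theta,\ x\mapsto[\![x\gamma]\!]_\omega)$.

**Lemma 15 (Properties of the schema).**

- (a) A predicate denotes a value of its shape, a kind denotes a candidate, and $\mathbf 1\in\mathcal V(A)$. Both $[\![T]\!]$ and $\mathcal V(T)$ depend only on the $\equiv$-classes of the terms $x\theta$ for $x$ free in $T$, and on $\xi(x)$ for $x$ relevant.
- (b) $[\![T\gamma]\!]_\omega=[\![T]\!]_{\gamma\omega}$, and likewise for $\mathcal V$.
- (c) Suppose that $A\theta$ is good, and that $b\{x\mapsto u\}\in[\![B]\!]_{\omega[x\mapsto(u,S)]}$ for all $(u,S)\in\mathcal E(A)$. Then $[x:A\theta]b\in[\![(x:A)B]\!]_\omega$.

**Proof.** (a) and (b) follow by induction on $T$, since $\equiv$ is a congruence. The only point to check is that a product denotes a candidate. Closure under reduction is immediate. Let $t$ be neutral with all its one-step reducts in the set, and let $(u,S)\in\mathcal E(A)$. Then $t$ is good and $tu$ is neutral. The reducts of $tu$ are of the form $t'u$ or $tu'$. The former lie in the required candidate by hypothesis. The latter do by induction on $u$, because $u'\equiv u$.

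(c) Taking $(u,S)=(x,\mathbf 1)$ shows that $b$ is good. Let $(u,S)\in\mathcal E(A)$. For all reducts $A',b',u'$ of $A\theta,b,u$, the term $([x:A']b')u'$ is neutral, and its root reduct is a reduct of $b\{x\mapsto u\}$. By induction on $(A',b',u')$, it belongs to $[\![B]\!]_{\omega[x\mapsto(u,S)]}$. ∎

### 5.3 Interpretation of constant predicate symbols

For a primitive $C$, put $I_C=\mathbf 1$. Inductive symbols are treated one equivalence class at a time, by induction on $>_{\mathcal C}$. Call an interpretation *monotone* if each $I_D$ is increasing in the $S_i$ with $i\in\mathrm{Ind}(D)$. We maintain this property.

Let $I$ be a monotone interpretation of the current class. Define $\Psi(I)_C(\vec t,\vec S)$ as the set of good terms $t$ with the following property. Whenever $t\to^*c(\vec u)$ for a constructor $c:(\vec y:\vec U)C(\vec v)$:

- (i) $v_i\{\vec y\mapsto\vec u\}\equiv t_i$ for all $i$;
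- (ii) for all $j\in\mathrm{Acc}(c)$, we have $u_j\in[\![U_j]\!]$, computed with $I$ under the valuation that maps $\vec y$ to $\vec u$ and gives each relevant $Y$ the value $S_{\iota_Y}$.

This set is a candidate, because $c(\vec u)$ is not neutral. Clause (i) records what typing would say about the indices.

**Lemma 16 (Monotonicity).** Suppose that the relevant symbols of $T$ are primitive, or inductive and at most in the current class. Increase $I$ among monotone interpretations, and increase the values of some variables. If all relevant occurrences of the current class and of these variables are positive, then $[\![T]\!]$ and $\mathcal V(T)$ increase. If they are all negative, these decrease.

**Proof.** Use induction on $T$. For a product, $[\![\cdot]\!]$ and $\mathcal V$ decrease with $\mathcal E(A)$ and increase with the body. An abstraction increases with both, because its default value is $\mathbf 0$. An argument without sign contains nothing relevant that varies, so its value is unchanged. The remaining arguments are at positions in $\mathrm{Ind}(D)$, where $I_D$ is increasing. ∎

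By (B2), $\Psi$ is therefore increasing and preserves monotone interpretations. Put $I^0=\mathbf 0$ and $I^{\alpha+1}=\Psi(I^\alpha)$, and take unions at limit ordinals. The sequence becomes stationary, and its limit $I=\Psi(I)$ interprets the class.

If $t\in[\![C(\vec w)]\!]_\omega$, the *rank* of $t$ in $C(\vec w)$ under $\omega$ is the least $\alpha$ with $t\in I^\alpha_C(\vec w\theta,[\![\vec w]\!]_\omega)$. Reduction does not increase rank. A term headed by a constructor of $C$ has successor rank.

### 5.4 Interpretation of connectives

A connective has no constructors, so we are free to choose the candidates it produces. We use this freedom to encode normal forms.

Add a new variable $Z_{n,S}$ for each good normal term $n$ and each candidate $S$. A *labelled term* is a good term in which new variables occur only on the spine. By separation, labelled terms are closed under $\to^*$. Indeed, a redex containing a new variable is headed by a connective on the spine, and the variables off the spines of its rule are matched by terms without new variables.

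For a labelled term $W$, replace each $Z_{n,S}$ by $n$. The result is good by Lemma 10; let $\|W\|$ be its normal form. Reduction of $W$ does not change $\|W\|$.

A *name of $n$* is a normal labelled term $W$ with $\|W\|=n$, all modulo $\sim$. The term $n$ and all the $Z_{n,S}$ are names of $n$. As $D_\star$ is infinite and there are countably many ordinary terms, $n$ has exactly as many names as there are candidates. Choose a bijection $\nu_n$ from $D_\star$ to the names of $n$, with $\nu_n(\mathcal N)=n$. When $\mathrm{nf}(t)$ is good, write $\nu(t,S)=\nu_{\mathrm{nf}(t)}(S)$.

Let $F$ be a connective. If some $\mathrm{nf}(t_i)$ is not good, put $I_F(\vec t,\vec S)=\mathcal N$. Otherwise let $W_i=\nu(t_i,S_i)$ for parameters, and $W_i=\mathrm{nf}(t_i)$ for the other arguments. The normal form of $F(\vec W)$ is a name of $\mathrm{nf}(F(\vec t))$. Define $I_F(\vec t,\vec S)$ as the unique $S$ such that

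$$\nu(F(\vec t),S)=\mathrm{nf}(F(\vec W)).$$

**Lemma 17 (Connectives).** Let $l$ and $r$ be the sides of a rule or equation of a connective. Let $\omega$ map their variables to good terms and give candidates to the spine variables. Then $[\![l]\!]_\omega=[\![r]\!]_\omega$.

**Proof.** Let $\hat\theta$ map each spine variable $X$ to $\nu(X\theta,\xi(X))$, and each other variable $x$ to $x\theta$. For every subterm $V$ on either spine, we have

$$\nu(V\theta,[\![V]\!])=\mathrm{nf}(V\hat\theta).$$

This is proved by induction on $V$. For a variable, it is the definition of $\hat\theta$. For a term headed by a primitive symbol, $[\![V]\!]=\mathcal N$, and $V\hat\theta=V\theta$ by separation. For a connective, it follows from the definition of $I_F$, again using separation for the non-parameter arguments.

Now $l\theta$ and $r\theta$ have the same normal form $n$, and $l\hat\theta$ and $r\hat\theta$ also have a common normal form. We conclude because $\nu_n$ is injective. ∎

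### 5.5 Interpretation of small symbols

A *stage* $J$ gives each small symbol $G$ a partial function $J_G(\vec t,\vec S)\in D_{|U|}$ with the following property. If $J_G(\vec t,\vec S)$ is defined, then $G(\vec t)$ is good, and $J_G(\vec t\,',\vec S)$ is defined and equal to it whenever $\vec t\to^*\vec t\,'$. A stage gives an interpretation: $I_G(\vec t,\vec S)=J_G(\mathrm{nf}(\vec t),\vec S)$ when this is defined, and $\mathbf 1$ otherwise.

The following invariant takes the place of subject reduction.

**Definition 18 (Soundness).** A predicate or kind $T$ is *sound* under $\omega$, for the stage $J$, if $T\theta$ is good and:

- if $T$ is $(x:A)B$ or $[x:A]B$, then $A$ is sound, and $B$ is sound under $\omega[x\mapsto a]$ for all $a\in\mathcal E(A)$;
- if $T=Vt$, then $V$ is sound, $t$ is sound if it is relevant, and $(t\theta,[\![t]\!])\in\Delta$, where $[\![V]\!]=(\Delta,h)$;
- if $T=F(\vec t)$, then its parameters are sound, and $J_F(\vec t\theta,[\![\vec t]\!])$ is defined if $F$ is small.

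Soundness depends on $\xi$ only at relevant variables.

**Lemma 19.**

- (a) If $T$ is sound under $\gamma\omega$, and $x\gamma$ is sound under $\omega$ for every relevant $x$, then $T\gamma$ is sound under $\omega$.
- (b) If $T$ is sound for $J$ and $J\subseteq J'$, then $T$ is sound for $J'$, with the same $[\![T]\!]$ and $\mathcal V(T)$.

**Proof.** Both follow by induction on $T$, using Lemma 15(b) for (a). In (b), the body of a product or abstraction is evaluated only at arguments that are equivalent to elements of $\mathcal E(A)$, where it is sound. At a small symbol, $J$ is already defined at the normal forms of the arguments. ∎

For a small rule, write $(\sigma,\vec S)$ for the valuation with substitution $\sigma$ that gives each relevant $X$ of $r$ the value $S_{k_X}$. Define $\Phi(J)_G(\vec t,\vec S)=S$ if all of the following hold:

- $G(\vec t)$ is good;
- whenever $G(\vec l)\to r$ is a rule and $\vec t\to^*\vec l\sigma$, the term $r$ is sound under $(\sigma,\vec S)$ for $J$, with value $S$;
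- $S=\mathbf 1$ if $G(\mathrm{nf}(\vec t))$ is normal.

There is at most one such $S$, since either $G(\mathrm{nf}(\vec t))$ is normal or some rule applies at its root. The conditions pass to reducts of $\vec t$, so $\Phi(J)$ is a stage. By Lemma 19(b), $\Phi$ is increasing. Stages are closed under unions of chains, so iteration from the empty stage reaches a fixpoint. From now on, $J=\Phi(J)$.

**Lemma 20 (Invariance).** If $T$ is sound under $\omega$ and $T\to^*T'$, then $T'$ is sound under $\omega$, with the same $[\![\cdot]\!]$ and $\mathcal V$.

**Proof.** It suffices to treat one application of $\beta$, a rule or an equation, by induction on $T$. The term $T'\theta$ is good, as a reduct of $T\theta$.

For a step below the root, relevant components are handled by the induction hypothesis, applied under every $a\in\mathcal E(A)$ for the body of a binder. If an argument $t$ becomes $t'$, then $t\theta\equiv t'\theta$ because $t\theta$ is good. Membership in $\Delta$ and definedness of $J$ are preserved by reduction. There remain three kinds of root step.

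- $T=([x:A]V)t$. Soundness gives $a=(t\theta,[\![t]\!])\in\mathcal E(A)$. So $V$ is sound under $\omega[x\mapsto a]$, with value $[\![T]\!]$. Apply Lemmas 15(b) and 19(a).
- $T=l\sigma$ is headed by a connective. The instances of the spine variables are sound, so $r\sigma$ is sound. The values agree by Lemma 17, applied to $\sigma\omega$.
- $T=G(\vec l\sigma)$ with $G$ small. Then $J_G(\vec l\sigma\theta,[\![\vec l\sigma]\!])$ is defined. Since $J=\Phi(J)$, the term $r$ is sound under $\sigma\omega$, with that value. Each relevant $X\sigma$ is a parameter of $T$, hence sound. Apply Lemmas 15(b) and 19(a). ∎

The next lemma is where critical pairs of small symbols are dealt with.

**Lemma 21 (Definedness).** Let $G$ be small and $\vec t$ good. Suppose that:

- $J_G(\vec t\,',\vec S)$ is defined whenever $\vec t\to\vec t\,'$;
- $r$ is sound under $(\sigma,\vec S)$ whenever $G(\vec l)\to r$ is a rule and $\vec t\sim\vec l\sigma$.

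Then $J_G(\vec t,\vec S)$ is defined.

**Proof.** All one-step reducts of $G(\vec t)$ are good, so it is good. Call the values $[\![r]\!]_{(\sigma,\vec S)}$ of the second hypothesis the *root values*. If $\vec t$ is not normal, let $S^*=J_G(\mathrm{nf}(\vec t),\vec S)$, which is the value of $J_G$ at every strict reduct of $\vec t$. Since $J=\Phi(J)$, it suffices to show that the root values are all equal, and equal to $S^*$ if $\vec t$ is not normal.

Suppose that the rules are simple. At most one applies, and $\sigma$ is unique modulo $\sim$. As $\vec l$ contains only constants and variables, $\mathrm{nf}(\vec t)\sim\vec l\,\mathrm{nf}(\sigma)$. If $\vec t$ is not normal, Lemma 15(a) shows that the root value is $S^*$.

Suppose that the rules are parametric. Let $W$ be $G(\vec t)$ with each parameter $t_i$ replaced by a fresh variable $X_i$. Let $\omega$ map $X_i$ to $(t_i,S_i)$ and leave the other variables unchanged, with shape $o$.

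By parametricity, the same rules apply at the roots of $W$ and of $G(\vec t)$. By Lemmas 15(b) and 19(a), the root reducts of $W$ are sound under $\omega$, and their values are the root values. By the first hypothesis, the other one-step reducts of $W$ are sound, with value $S^*$. Any two one-step reducts of $W$ are joinable by (B1). So they have the same value, by Lemma 20.

This settles every case but one: the non-parameter arguments are normal and some parameter is not. Then each rule that matches $\vec t$ with $\sigma$ also matches $\mathrm{nf}(\vec t)$, with a substitution equivalent to $\sigma$ modulo $\equiv$. Its root value is $S^*$ by Lemma 15(a). ∎

### 5.6 Computability of symbols and of typable terms

We write $\omega\models\Gamma$ if $(x\theta,\xi(x))\in\mathcal E(x\Gamma)_\omega$ for all $x$ in $\Gamma$.

**Definition 22 (Calls).** A *call* is a pair $(f,\omega)$ with $\omega\models\vec x:\vec T$. It is *computable* if $(f(\vec x)\theta,[\![f(\vec x)]\!])\in\mathcal E(U)_\omega$ and, when $f$ is a predicate symbol, $f(\vec x)$ is sound under $\omega$.

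Calls are ordered as follows. Calls of symbols outside $\mathcal F_\omega$ are minimal, and smaller than all the others. The others are compared by precedence, and then along the status, lexicographically and by multisets. At structural positions we compare the terms $x_i\theta$ by $\succ$, modulo $\sim$. At ordinal positions we compare the ranks of $x_i\theta$ in $T_i$.

This ordering is well founded. By Lemma 15(a), reducing an argument of a call gives a call, with the same sets $\mathcal E(T_i)$ and $\mathcal E(U)$. The new call is smaller or has the same measure.

**Lemma 23 (Accessibility).** Let $(f,\omega)$ be a call with $\vec x\theta=\vec l\sigma$, for a rule $f(\vec l)\to r$ of $\mathcal R_\omega$. There is a valuation $\omega_0=(\sigma,\xi_0)$ such that:

- (a) $\omega_0\models\Gamma_0$.
- (b) $(\gamma\rho)\omega_0$ agrees with $\omega$ on the terms, modulo $\equiv$, and on the values of the $x_i$ with $i\in N$.
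- (c) Suppose that $(x:T)$ is reached from $(l_i:T_i\gamma)$ by one or more recursive steps, with $T\rho=(\vec z:\vec V)D(\vec w)$. Let $\omega_1=(\theta_1,\xi_1)$ extend $\omega_0$ and satisfy $\vec z:\vec V$. Then $(x\vec z)\theta_1\in[\![D(\vec w)]\!]_{\omega_1}$, and its rank is less than that of $x_i\theta$ in $T_i$ under $\omega$.

**Proof.** By (W3), the $l_i$ with $i\in N$ are distinct variables. Let $\omega'$ have substitution $\sigma$, give these variables the values $\xi(x_i)$, and give all other variables the shape $o$.

We first show that $u\sigma\in[\![T]\!]_{\omega'}$ for each accessible pair $(u:T)$, and that $\sigma$ satisfies the constraints. For $(l_i:T_i\gamma)$, membership follows from Lemma 15(b). Suppose that it holds for $(c(\vec u):C(\vec w))$, and let $j\in\mathrm{Acc}(c)$.

- If $C$ is primitive, $u_j\sigma$ is good and $[\![U_j\eta]\!]=\mathcal N$.
- If $C$ is inductive, clause (i) of Section 5.3 gives the constraints of this pair. In particular, the argument of $c(\vec u)\sigma$ at the position of a relevant $Y$ is equivalent to $w_{\iota_Y}\sigma$. So the valuation in clause (ii) agrees with $\eta\omega'$ in the sense of Lemma 15(a). Hence $u_j\sigma\in[\![U_j\eta]\!]_{\omega'}$.

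By (W2), $x\sigma\equiv x\rho\sigma$ for all $x$. Put $\xi_0(l_i\rho)=\xi(x_i)$ for $i\in N$, and $\xi_0(x)=\mathbf 1$ for the other variables of $\Gamma_0$. Then $\rho\omega_0$ agrees with $\omega'$ on the terms, modulo $\equiv$, and on the values. This gives (b).

By (W1), it also gives $x\sigma\in[\![x\Gamma_0]\!]_{\omega_0}$ for each $x$ in $\Gamma_0$. Moreover $\xi_0(x)\in\mathcal V(x\Gamma_0)_{\omega_0}$. This is clear for the value $\mathbf 1$, and it follows from (W3) and (b) for $x=l_i\rho$. So (a) holds.

For (c), consider one recursive step from a pair $(c(\vec u):C(\vec w))$, and write $U_j=(\vec z:\vec V')D'(\vec w')$. The rank of $c(\vec u)\sigma$ is some $\alpha+1$. So $u_j\sigma\in[\![U_j]\!]$, computed with $I^\alpha$.

By Lemma 16, replacing $I$ by $I^\alpha$ can only enlarge the sets $\mathcal E(V'_m)$. It can only decrease the values of the $w'_m$ with $m\in\mathrm{Ind}(D')$, and it leaves the other parameters unchanged. Now apply $u_j\sigma$ to arguments that satisfy $\vec z:\vec V'$ for $I$. Since $I^\alpha$ is monotone, the result lies in $I^\alpha_{D'}$ at the parameters computed with $I$. Thus each recursive step lowers the rank strictly.

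In every step but the last, $\vec z$ is empty. We obtain (c) by composing the steps and using the agreement of $\rho\omega_0$ with $\omega'$. ∎

**Lemma 24 (Adequacy).** Assume one of the following.

1. All calls are computable, $\Gamma\vdash t:T$, and $\omega\models\Gamma$.
2. A call and a rule are as in Lemma 23, all smaller calls are computable, $\Gamma\vdash_c t:T$, and $\omega\models\Gamma$ extends $\omega_0$.

If $T=\Box$, then $t$ is sound under $\omega$. Otherwise $T$ is sound, $(t\theta,[\![t]\!])\in\mathcal E(T)$, and $t$ is sound if $|T|\neq o$.

**Proof.** Use induction on the derivation. Lemma 12 ensures that the interpretations below exist.

**(ax), (weak).** These are immediate.

**(var), (acc).** The type is sound by the premise, and membership is part of $\omega\models\Gamma$.

**(prod).** By induction, $A$ is sound, and $B$ is sound under each $\omega[x\mapsto a]$ with $a\in\mathcal E(A)$. Taking $a=(x,\mathbf 1)$, with $x$ fresh, shows that the instance of the product is good. So the product is sound. If $s'=\star$, membership follows from $\mathcal E(\star)=\mathcal N\times D_\star$.

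**(abs).** The product is sound by the second premise. By the first premise and Lemma 15(c), the instance of the abstraction belongs to $[\![(x:A)B]\!]$. Suppose that $B$ is a kind. For each $a\in\mathcal E(A)$, the body is sound under $\omega[x\mapsto a]$ and its value lies in $\mathcal V(B)$. So the abstraction is sound, and its value lies in $\mathcal V((x:A)B)$.

**(app).** We have $a=(u\theta,[\![u]\!])\in\mathcal E(A)$, and $(x:A)B$ is sound. So $B$ is sound under $\omega[x\mapsto a]$, and $B\{x\mapsto u\}$ is sound by Lemma 19(a). Membership follows from the definitions of $[\![(x:A)B]\!]$ and $\mathcal V((x:A)B)$, with Lemma 15(b). If $B$ is a kind, the inclusion $\mathcal E(A)\subseteq\Delta$ shows that $tu$ is sound.

**(conv).** Both $T$ and $T'$ are sound, and they have a common reduct. By Lemma 20, $\mathcal E(T)=\mathcal E(T')$.

**(symb).** Let $t=g(\vec u)$, $\tau_g=(\vec y:\vec U)V$ and $\gamma'=\{\vec y\mapsto\vec u\}$. By the premises and Lemma 15(b), $(g,\gamma'\omega)$ is a call. The type $\tau_g$ is sound, so $V$ is sound under $\gamma'\omega$, and $V\gamma'$ is sound by Lemma 19(a). If the call is computable, the remaining claims follow from Lemmas 15(b) and 19(a).

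It remains to show that, in case 2, this call is smaller than the given one. That is clear unless $g$ is equivalent to $f$, so consider the comparison of arguments.

- At structural positions, a strict subterm of $l_i$ is instantiated to a strict subterm of $l_i\sigma$, and equal terms remain equal.
- At ordinal positions, equal pairs have equal ranks, by Lemma 23(b).
- Suppose that $(l_i:T_i\gamma\rho)>(x\vec v:A)$. By the added premises, $x\Gamma_0$ is sound and $\{\vec z\mapsto\vec v\}\omega$ satisfies $\vec z:\vec V$. So $D(\vec w)\{\vec z\mapsto\vec v\}$ is sound. The type $A$ is also sound, is headed by a constant, and is joinable with it. The two types therefore have the same head and pairwise joinable arguments. By Lemmas 11 and 20, these arguments have the same $\equiv$-classes and values, so the two types give the same ranks. The rank decreases by Lemma 23(c). ∎

**Lemma 25 (Computability of symbols).** Every call is computable.

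**Proof.** First let $f\in\mathcal F_1$. By Lemma 10, $f(\vec x)\theta$ is good. By (B4b), $\mathcal E(U)$ is $\mathcal N\times\{\bullet\}$ or $\mathcal N\times D_\star$. So it only remains to show that $J_G(\vec t,\vec S)$ is defined for all small $G\in\mathcal F_1$, all good $\vec t$ and all $\vec S$.

We use induction on $G(\vec t)$ with respect to $\succ$, and apply Lemma 21. Its first hypothesis holds by induction. For the second, $r$ is a first-order term and $r\sigma$ is good. Each relevant subterm of $r$ that is headed by a small symbol has an instance below $G(\vec t)$ for $\succ$. So $r$ is sound by induction.

Now let $f\notin\mathcal F_1$. We use induction on the ordering of calls, and then on the arguments with respect to $\to$. Put $t=f(\vec x)\theta$.

A reduct of $t$ in an argument lies in $[\![U]\!]_\omega$ by induction. For a root reduct $r\sigma$, we may replace the arguments by the $\sim$-equal terms $\vec l\sigma$. The General Schema and Lemmas 23 and 24 give

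$$(r\sigma,[\![r]\!]_{\omega_0})\in\mathcal E(U\gamma\rho)_{\omega_0}=\mathcal E(U)_\omega.$$

They also show that $r$ is sound under $\omega_0$ if $f$ is a predicate symbol. Thus all one-step reducts of $t$ lie in $[\![U]\!]_\omega$.

If $f$ is not a constructor of an inductive symbol, $t$ is neutral, so $t\in[\![U]\!]_\omega$. Otherwise $U=C(\vec v)$, and $t$ is good. Clauses (i) and (ii) hold for the strict reducts of $t$, by what we have just shown. They hold for $t$ itself, because $\omega\models\vec x:\vec T$ and $[\![v_{\iota_Y}]\!]=\xi(Y)$. Again $t\in[\![U]\!]_\omega$.

Finally, suppose that $f$ is a predicate symbol. If it is a constant, $f(\vec x)$ is sound and its value is a candidate or $\mathbf 1$, so it lies in $\mathcal V(U)$. Otherwise $f$ is small. The first hypothesis of Lemma 21 holds by induction. The second holds because $r$ is sound under $\omega_0$, and $\xi_0(X)=\xi(x_{k_X})$ by Lemma 23(b). So $J_f$ is defined at this call, and $f(\vec x)$ is sound. Its value is $\mathbf 1$, a root value, or the value at a reduct of the arguments. Each of these lies in $\mathcal V(U)$. ∎

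**Proof of the theorem.** Let $\Gamma\vdash t:T$. The identity substitution with the values $\mathbf 1$ satisfies $\Gamma$. By Lemmas 24 and 25, $t$ is good. So it is strongly normalizable, and it has a unique normal form by Lemma 11.

It follows that typable types linked by a chain of conversions have the same normal form. In particular, if $(x:A)B$ and $(x:A')B'$ are so linked, then $A\downarrow A'$ and $B\downarrow B'$.

This is the property needed for the usual proof of subject reduction, by induction on typing derivations [2, Chapters 3 and 5]. We recall the two root cases.

- Suppose that $[x:A']b$ has type $(x:A)B$ and $u$ has type $A$. By inversion, $b$ has a type $B'$ under $x:A'$, and $(x:A')B'$ is linked to $(x:A)B$. Hence $u:A'$ and $b\{x\mapsto u\}:B'\{x\mapsto u\}$. This type converts to $B\{x\mapsto u\}$.
- Suppose that $l\sigma$ is typable, for a well-typed rule or an orientation of a well-typed equation. By substitution, $r\sigma:U\gamma\rho\sigma$. This type converts to $U\gamma\sigma$, the type that (symb) gives to $l\sigma$. ∎

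## 6 Future directions of research

- **Typable peaks.** Condition (B1) concerns all terms, because our candidates contain untyped terms. We do not know whether it suffices to join the peaks that start from typable terms. Such a result might also remove the first restriction in Remark 9.
- **Other termination criteria.** The General Schema is used only to make calls decrease. It is natural to try replacing it by the dependency pairs of [6], and to include the recursors of [4]. Our theorem covers neither extension.
- **$\eta$-reduction.** With type annotations, $\beta\eta$ is not even locally confluent on untyped terms [14], so (B1) fails.
- **Logical consistency.** As in [2], normalization does not give consistency, since symbols act as axioms. The interpretation of Section 5.4 is not a truth-value semantics, so consistency needs a separate argument.
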